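\documentclass[runningheads,12pt]{llncs}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[ruled]{algorithm2e}
\usepackage{lmodern}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\one}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dgon}{dgon}

\begin{document}

\title{Tree Decompositions from Divisors\\ by Counting Borrowing Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Tree Decompositions by Counting Borrowing Moves}
\institute{}
\maketitle

\begin{abstract}
Bodlaender, van Dobben de Bruyn, Gijswijt and Smit showed that an effective
divisor of degree $k$ and positive rank on a graph can be turned, in polynomial
time, into a tree decomposition of width at most $k$. We give a short,
self-contained proof of this theorem. It suffices to count, for each vertex, the
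borrowing moves needed to bring a chip there, and to split the graph recursively
at a vertex with the smallest count.
\end{abstract}

\section{Introduction}
\label{section:introduction}

This paper is about the inequality between two graph parameters, treewidth and
divisorial gonality. We give a simple proof of its algorithmic form: from a
divisor witnessing that the gonality is at most $k$, one can compute a tree
decomposition of width at most $k$ in polynomial time.

Treewidth, in the form given to it by Robertson and Seymour~\cite{RS}, measures
how well a graph can be assembled from small pieces along a tree. It can also be
described by elimination orderings, by search games and by brambles;
see~\cite{Arboretum,ST}.

Divisorial gonality was defined by Baker~\cite{Baker}, within the divisor theory
for graphs of Baker and Norine~\cite{BN}. Think of a divisor as a distribution of
chips over the vertices, with debts allowed. A vertex may \emph{borrow}, which
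means that it takes one chip along each of its edges. A divisor has
\emph{positive rank} if, whichever vertex is charged one chip, all debts can be
cleared by borrowing. The divisorial gonality is the least number of chips for
which this is possible.

Van Dobben de Bruyn and Gijswijt~\cite{DG} proved that treewidth is at most
divisorial gonality, and Harp, Jackson, Jensen and Speeter~\cite{HJJS} extended
their argument to the scramble number. Both proofs go through the duality theorem
of Seymour and Thomas~\cite{ST} and give no polynomial time algorithm. The
algorithmic theorem is due to Bodlaender, van Dobben de Bruyn, Gijswijt and
Smit~\cite{BDGS}. They use reduced divisors and repeated runs of Dhar's burning
algorithm to grow a monotone search strategy, maintaining a divisor at each of its
leaves. They then bound the size of the strategy and convert it into a tree
decomposition.

Our proof needs no reduced divisors, burning algorithm, search game or duality
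theorem. Let the \emph{cost} of a vertex be the least number of borrowing moves
that clears all debts after this vertex is charged one chip. We show that a
connected set has at most $k$ neighbours if none of them costs more than any of
its members (Lemma~\ref{lem:boundary}). A tree decomposition then comes from
removing a cheapest vertex and recursing on the components. Ties may be broken
arbitrarily, and the divisor plays no further role once the costs are known.

To our knowledge, this use of costs and Lemma~\ref{lem:boundary} are new. The
tools are known, and we prove the little that we need of them. Closure under
pointwise minima is the tropical module property of linear systems~\cite{HMY}.
Truncating a script is a form of the level set decomposition used
in~\cite{DG,BDGS}. The optimality of greedy borrowing is the least action
principle of chip firing; see~\cite{BLS,CP}. The recursion is the usual way of
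obtaining a tree decomposition from an elimination ordering. Finally, the idea of
accounting for a neighbour of a connected set either by a chip on it or by a chip
that it sends into the set is already present in step~III of the construction
in~\cite{BDGS}.

Section~\ref{section:preliminaries} fixes notation and shows how to compute costs.
The theorem is proved in Section~\ref{section:construction} and illustrated in
Section~\ref{section:example}. Section~\ref{section:othernotions} records its
consequences for two stable versions of gonality.

\section{Preliminaries}
\label{section:preliminaries}

\subsection{Graphs}

Throughout, $G=(V,E)$ is a finite connected graph with at least one edge. It may
have parallel edges, but it has no loops. A set $R\subseteq V$ is \emph{connected}
if the induced subgraph $G[R]$ is, and $N(R)$ consists of the vertices outside $R$
that are adjacent to a vertex of $R$. The \emph{Laplacian} $Q$ of $G$ acts on
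$z\in\ZZ^V$ by $(Qz)(v)=\sum_{vw\in E}(z(v)-z(w))$, where the sum has one term for
each edge at $v$. We write $\one_U$ for the indicator vector of $U\subseteq V$, and
abbreviate $\one=\one_V$ and $\one_v=\one_{\{v\}}$. Inequalities and minima of
vectors are taken pointwise.

\subsection{Divisors and gonality}

A \emph{divisor} is a vector $D\in\ZZ^V$. Its \emph{degree} is the sum of its
entries, and it is \emph{effective} if $D\geq0$. The divisors \emph{equivalent} to
$D$ are those of the form $D+Qz$ with $z\in\ZZ^V$; they have the same degree as
$D$. We say that $D$ has \emph{positive rank} if $D-\one_v$ is equivalent to an
effective divisor for every $v\in V$. The \emph{divisorial gonality} $\dgon(G)$ is
the least degree of a divisor of positive rank. Passing to an equivalent divisor
shows that an effective divisor attains this minimum.

Fix an effective divisor $D$ of degree $k$ and positive rank. We call $z\in\ZZ^V$
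a \emph{script} and write $D_z=D+Qz$, so that
\begin{equation}\label{eq:script}
D_z(v)=D(v)+\sum_{vw\in E}\bigl(z(v)-z(w)\bigr).
\end{equation}
For $z\geq0$, this is the divisor obtained when each vertex $v$ borrows $z(v)$
times, and $|z|=\sum_v z(v)$ is the number of moves. Adding a constant to $z$ does
not change $D_z$. The script $z$ is \emph{feasible} if $D_z\geq0$, and it
\emph{reaches} $v$ if $D_z\geq\one_v$. Constant scripts are feasible. As $D$ has
positive rank, each vertex is reached by some script, which we may take to be
nonnegative. We can therefore define
\[
\cost(v)=\min\{\,|z| : z\geq0 \text{ and $z$ reaches $v$}\,\}.
\]

\begin{lemma}\label{lem:min}
Let $y$ and $z$ be scripts.
\begin{itemize}
\item[\textup{(i)}] If $y\leq z$ and $y(v)=z(v)$, then $D_y(v)\geq D_z(v)$.
\item[\textup{(ii)}] The minimum of finitely many feasible scripts is feasible.
\item[\textup{(iii)}] Let $z$ be feasible, let $vw$ be an edge with $z(v)<z(w)$,
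and let $y=\min(z,z(v)\one)$. Then $y$ is feasible and $D_y(v)\geq z(w)-z(v)$. In
particular, $y$ reaches $v$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is immediate from~\eqref{eq:script}. It implies (ii), because at each
vertex the minimum agrees with one of the scripts. In (iii), $y$ is feasible
by~(ii). Going from $z$ to $y$ keeps the entry at $v$, raises no entry, and lowers
the entry at $w$ by $z(w)-z(v)$. Hence $D_y(v)\geq D_z(v)+z(w)-z(v)$
by~\eqref{eq:script}, and $D_z(v)\geq0$.
\qed
\end{proof}

To find the cost of $v$, charge it one chip and let vertices in debt borrow until
none is left.

\begin{algorithm}[ht]
\SetAlgoNoLine
\SetKwInOut{KwIn}{Input}
\SetKwInOut{KwOut}{Output}
\KwIn{The graph $G$, the divisor $D$ and a vertex $v$.}
\KwOut{The number $\cost(v)$.}
$z\leftarrow0$\;
\While{some vertex $u$ has $D_z(u)<\one_v(u)$}{$z(u)\leftarrow z(u)+1$\;}
\KwRet{$|z|$}
\caption{Greedy borrowing}
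\label{alg:borrow}
\end{algorithm}

\begin{lemma}\label{lem:borrow}
Algorithm~\ref{alg:borrow} computes $\cost(v)$ in $O(k|V||E|)$ steps.
\end{lemma}
\begin{proof}
Let $z^*\geq0$ reach $v$, with $|z^*|=\cost(v)$. The inequality $z\leq z^*$ holds
initially and is preserved: if $z(u)=z^*(u)$, then
$D_z(u)\geq D_{z^*}(u)\geq\one_v(u)$ by Lemma~\ref{lem:min}(i), so $u$ is not
chosen. Thus the loop ends with a script $0\leq z\leq z^*$ that reaches $v$, and
minimality gives $z=z^*$.

Some entry of $z^*$ is zero, as otherwise $z^*-\one$ would be cheaper. An effective
divisor of degree $k$ has at most $k$ chips on any vertex, so by
Lemma~\ref{lem:min}(iii) the entries of $z^*$ at adjacent vertices differ by at
most $k$. Hence each vertex borrows at most $k|V|$ times. If we store $D_z$ and a
list of the vertices in debt, a move at $u$ takes a number of steps proportional
to the number of edges at $u$. The bound follows.
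\qed
\end{proof}

\subsection{Treewidth and tree decompositions}

A \emph{tree decomposition} of a graph consists of a tree and, for each of its
nodes, a set of vertices called its \emph{bag}, such that
\begin{enumerate}
\item every vertex lies in a bag;
\item the two ends of every edge lie in a common bag;
\item the nodes whose bags contain any given vertex induce a subtree.
\end{enumerate}
Its \emph{width} is one less than the size of a largest bag. The \emph{treewidth}
of the graph is the smallest width that can be achieved.

\section{Construction of a tree decomposition}
\label{section:construction}

We keep the effective divisor $D$ of degree $k$ and positive rank. The bags will
be built from the neighbourhoods of the following sets.

\begin{definition}
A \emph{region} is a nonempty connected set $R\subseteq V$ such that
$\cost(u)\leq\cost(r)$ for all $u\in N(R)$ and $r\in R$.
\end{definition}

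\begin{lemma}\label{lem:boundary}
Every region $R$ satisfies $|N(R)|\leq k$.
\end{lemma}
\begin{proof}
We may assume that $N(R)\neq\emptyset$. For each $u\in N(R)$, choose a script
$z_u\geq0$ that reaches $u$ and has $|z_u|=\cost(u)$. Then
\begin{equation}\label{eq:plateau}
z_u(w)\leq z_u(r)\qquad\text{for every edge $rw$ with $r\in R$.}
\end{equation}
Otherwise, the nonnegative script $\min(z_u,z_u(r)\one)$ would reach $r$ by
Lemma~\ref{lem:min}(iii). It is at most $z_u$ and strictly smaller at $w$, so we
would have $\cost(r)<\cost(u)$, which a region does not allow.

For an edge inside $R$, inequality~\eqref{eq:plateau} applies in both directions.
So $z_u$ is constant on the connected set $R$. Subtracting this constant from
$z_u$ gives a script $y_u$ that still reaches $u$, is zero on $R$, and
by~\eqref{eq:plateau} is nonpositive on $N(R)$. Put
\[
y=\min_{u\in N(R)}y_u.
\]
This script is also zero on $R$ and nonpositive on $N(R)$, and it is feasible by
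Lemma~\ref{lem:min}(ii). We count the chips of $D_y$, splitting $N(R)$ into the
set $A$ where $y=0$ and the set $B$ where $y<0$.
\begin{itemize}
\item If $u\in A$, then $0=y(u)\leq y_u(u)\leq0$, so $y(u)=y_u(u)$.
Lemma~\ref{lem:min}(i) gives $D_y(u)\geq D_{y_u}(u)\geq1$. Thus there are at least
$|A|$ chips on $A$.
\item If $r\in R$, then $D_y(r)=D(r)+\sum_{rw\in E}(-y(w))$. All terms are
nonnegative, and those with $w\in B$ are at least $1$. Every vertex of $B$ has an
edge to $R$, so there are at least $|B|$ chips on $R$.
\end{itemize}
Since $D_y$ is effective of degree $k$ and $A\cap R=\emptyset$, we conclude that
$|N(R)|=|A|+|B|\leq k$.
\qed
\end{proof}

\paragraph{The construction.}
Given a region $R$, choose a vertex $v\in R$ of least cost and set
$X=N(R)\cup\{v\}$. Let $R_1,\ldots,R_t$ be the vertex sets of the components of
$G[R\setminus\{v\}]$, where $t=0$ is allowed. We have $N(R_i)\subseteq X$, and no
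vertex of $X$ costs more than any vertex of $R$. So each $R_i$ is again a region.
Define the rooted tree $T(R)$ recursively: its root has bag $X$, and the subtrees
below the root are $T(R_1),\ldots,T(R_t)$.

\begin{lemma}\label{lem:decomposition}
For every region $R$, the tree $T(R)$ with its bags is a tree decomposition of
$G[R\cup N(R)]$ of width at most $k$.
\end{lemma}
\begin{proof}
We use induction on $|R|$. Lemma~\ref{lem:boundary} gives $|X|\leq k+1$. The sets
$X,R_1,\ldots,R_t$ partition $R\cup N(R)$, so every vertex lies in a bag. An edge
with an end in some $R_i$ is an edge of $G[R_i\cup N(R_i)]$ and is covered in
$T(R_i)$. Every other edge has both ends in $X$.

A vertex of $R_i$ occurs only in bags of $T(R_i)$, where its nodes form a subtree.
A vertex of $X$ occurs at the root. If it also occurs in $T(R_i)$, then it belongs
to $N(R_i)$, so its subtree in $T(R_i)$ contains the root of $T(R_i)$. Hence its
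nodes form a subtree of $T(R)$.
\qed
\end{proof}

We arrive at the main theorem of~\cite{BDGS}. (There, the positive rank hypothesis
is stated in the abstract and in the construction, and is understood in the
theorem.)

\begin{theorem}\label{thm:main}
Given a connected graph $G$ and an effective divisor on $G$ of degree $k$ and
positive rank, a tree decomposition of $G$ of width at most $k$ can be computed in
polynomial time. In particular, the treewidth of $G$ is at most $\dgon(G)$.
\end{theorem}
\begin{proof}
If $k\geq|V|-1$, output the single bag $V$. Otherwise, compute all costs; by
Lemma~\ref{lem:borrow} this takes $O(k|V|^2|E|)$ steps, on integers of polynomial
size. The set $V$ is a region because $N(V)=\emptyset$, and we output $T(V)$. This
is a tree decomposition of width at most $k$ by Lemma~\ref{lem:decomposition}.
Each vertex is chosen exactly once in the recursion, so there are $|V|$ calls,
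each taking $O(|E|)$ steps. As $k<|V|$, the total time is polynomial.
\qed
\end{proof}

\begin{remark}
The recursion also provides a monotone search strategy with $k+1$ searchers, as
in~\cite{BDGS}. When the fugitive is in $R$ and the searchers occupy $N(R)$, add a
searcher at the chosen vertex $v$. The fugitive is then caught or confined to some
$R_i\subsetneq R$, and the searchers outside $N(R_i)$ can be removed.
\end{remark}

\section{An example}
\label{section:example}

Figure~\ref{fig:example} shows a graph with three chips on the vertex $a$. Writing
divisors as formal sums, we have $D=3a$. Algorithm~\ref{alg:borrow} gives the
following results, where $U=V\setminus\{a\}$.
\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c}
v & \text{final script $z$} & D_z & \cost(v)\\ \hline
a & 0 & 3a & 0\\
b,\ c,\ d & \one_U & b+c+d & 5\\
e & \one_U+\one_e & d+2e & 6\\
f & \one_U+\one_f & b+2f & 6
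\end{array}
\]
With ties broken alphabetically, the construction first chooses $a$, $b$ and $c$.
This leaves the regions $\{e\}$ and $\{d,f\}$, and the outcome is the tree
decomposition of width $3$ in the figure.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[thick,
  vx/.style={circle,draw,inner sep=0pt,minimum size=6mm},
  bag/.style={draw,rounded corners,inner sep=4pt,minimum height=7mm}]
\node[vx] (a) at (0,0) {$a$};
\node[vx] (b) at (1.2,1) {$b$};
\node[vx] (c) at (2.4,0) {$c$};
\node[vx] (d) at (1.2,-1) {$d$};
\node[vx] (e) at (3,1.2) {$e$};
\node[vx] (f) at (3,-1.2) {$f$};
\draw (a)--(b) (a)--(c) (a)--(d) (b)--(c) (b)--(d) (c)--(d)
      (b)--(e) (c)--(e) (c)--(f) (d)--(f);
\node[bag] (A) at (4.8,0) {$\underline{a}$};
\node[bag] (B) at (5.9,0) {$a\underline{b}$};
\node[bag] (C) at (7.2,0) {$ab\underline{c}$};
\node[bag] (E) at (8.7,0.8) {$bc\underline{e}$};
\node[bag] (D) at (8.7,-0.8) {$abc\underline{d}$};
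\node[bag] (F) at (10.3,-0.8) {$cd\underline{f}$};
\draw (A)--(B) (B)--(C) (C)--(E) (C)--(D) (D)--(F);
\end{tikzpicture}
\caption{A graph and the tree $T(V)$ for the divisor $3a$. The chosen vertex of
each bag is underlined.}
\label{fig:example}
\end{figure}

Both cases in the proof of Lemma~\ref{lem:boundary} occur for $R=\{d,f\}$, where
$N(R)=\{a,b,c\}$. Here $y_a=0$ and $y_b=y_c=-\one_a$, so $y=-\one_a$ and
$D_y=b+c+d$. The vertices of $A=\{b,c\}$ each hold a chip, while $B=\{a\}$ is
accounted for by the chip on $d$.

\section{Other notions of gonality}
\label{section:othernotions}

The bounds for the two stable notions treated in~\cite{BDGS} follow from
Theorem~\ref{thm:main} by known reductions~\cite{DG,BDGS}, which we include for
completeness.

\subsection{Stable divisorial gonality}

A \emph{refinement} of $G$ arises by repeatedly subdividing edges and attaching
leaves. A tree decomposition of a refinement yields one of $G$, of no larger
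width, by undoing these operations in reverse order. An attached leaf is deleted
from all bags. A vertex $x$ subdividing an edge $vw$ is replaced by $v$ in all
bags; this is valid because the subtrees of $x$ and $v$ meet, and some bag
contains both $x$ and $w$.

The \emph{stable divisorial gonality} of $G$ is the least divisorial gonality of a
subdivision of $G$. Applying Theorem~\ref{thm:main} to the subdivision gives the
following.

\begin{corollary}
Stable divisorial gonality is an upper bound for treewidth. From a subdivision of
$G$ carrying an effective divisor of degree $k$ and positive rank, a tree
decomposition of $G$ of width at most $k$ can be computed in polynomial time.
\end{corollary}

\subsection{Stable gonality}

A \emph{finite harmonic morphism} from a graph $G'$ to a tree $S$ is a map
$\phi\colon V(G')\to V(S)$ sending adjacent vertices to adjacent vertices, together
with a positive integer \emph{index} for each edge of $G'$, subject to one
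condition. For each vertex $v$, the total index of the edges from $v$ to
$\phi^{-1}(s)$ must be the same number $m(v)$ for all neighbours $s$ of $\phi(v)$.
The divisors $F_s=\sum_{\phi(v)=s}m(v)\one_v$ then have a common degree, the
\emph{degree} of $\phi$. The \emph{stable gonality}~\cite{CKK} of $G$ is the least
degree of such a morphism from a refinement of $G$ to a tree.

\begin{corollary}
Stable gonality is an upper bound for treewidth. From a refinement $G'$ of $G$ and
a finite harmonic morphism of degree $k$ from $G'$ to a tree $S$, a tree
decomposition of $G$ of width at most $k$ can be computed in polynomial time.
\end{corollary}
\begin{proof}
If $k\geq|V(G')|$, one bag suffices. Otherwise, form $H$ from $G'$ by replacing
each edge by as many parallel copies as its index, which is at most $k$. For an
edge $st$ of $S$, let $U$ be the preimage of the component of $S-st$ containing
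$t$. The Laplacian of $H$ maps $\one_U$ to $F_t-F_s$, so all the divisors $F_s$
are equivalent on $H$. Each vertex $v$ carries $m(v)\geq1$ chips of $F_{\phi(v)}$,
so these divisors have positive rank. Theorem~\ref{thm:main} gives a tree
decomposition of $H$ of width at most $k$. It is also one of $G'$, and we convert
it into one of $G$ as above.
\qed
\end{proof}

When the morphism is given, the direct construction in~\cite{BDGS} is faster than
this reduction: it takes $O(k^2|V(G')|)$ time.

\begin{thebibliography}{99}

\bibitem{Baker}
M.~Baker.
\newblock Specialization of linear systems from curves to graphs.
\newblock {\em Algebra \& Number Theory}, 2(6):613--653, 2008.

\bibitem{BN}
M.~Baker and S.~Norine.
\newblock Riemann--Roch and Abel--Jacobi theory on a finite graph.
\newblock {\em Advances in Mathematics}, 215(2):766--788, 2007.

\bibitem{BLS}
A.~Bj\"orner, L.~Lov\'asz, and P.~W. Shor.
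\newblock Chip-firing games on graphs.
\newblock {\em European Journal of Combinatorics}, 12(4):283--291, 1991.

\bibitem{Arboretum}
H.~L. Bodlaender.
\newblock A partial $k$-arboretum of graphs with bounded treewidth.
\newblock {\em Theoretical Computer Science}, 209:1--45, 1998.

\bibitem{BDGS}
H.~L. Bodlaender, J.~van Dobben de Bruyn, D.~Gijswijt, and H.~Smit.
\newblock Constructing tree decompositions of graphs with bounded gonality.
\newblock {\em Journal of Combinatorial Optimization}, 44(4):2681--2699, 2022.
\newblock We refer to the version arXiv:2005.05569.

\bibitem{CKK}
G.~Cornelissen, F.~Kato, and J.~Kool.
\newblock A combinatorial Li--Yau inequality and rational points on curves.
\newblock {\em Mathematische Annalen}, 361:211--258, 2015.

\bibitem{CP}
S.~Corry and D.~Perkinson.
\newblock {\em Divisors and Sandpiles: An Introduction to Chip-Firing}.
\newblock American Mathematical Society, 2018.

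\bibitem{DG}
J.~van Dobben de Bruyn and D.~Gijswijt.
\newblock Treewidth is a lower bound on graph gonality.
\newblock {\em Algebraic Combinatorics}, 3(4):941--953, 2020.

\bibitem{HMY}
C.~Haase, G.~Musiker, and J.~Yu.
\newblock Linear systems on tropical curves.
\newblock {\em Mathematische Zeitschrift}, 270:1111--1140, 2012.

\bibitem{HJJS}
M.~Harp, E.~Jackson, D.~Jensen, and N.~Speeter.
\newblock A new lower bound on graph gonality.
\newblock {\em Discrete Applied Mathematics}, 309:172--179, 2022.

\bibitem{RS}
N.~Robertson and P.~D. Seymour.
\newblock Graph minors. II. Algorithmic aspects of tree-width.
\newblock {\em Journal of Algorithms}, 7(3):309--322, 1986.

\bibitem{ST}
P.~D. Seymour and R.~Thomas.
\newblock Graph searching and a min-max theorem for tree-width.
\newblock {\em Journal of Combinatorial Theory, Series B}, 58(1):22--33, 1993.

\end{thebibliography}

\end{document}
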